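\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R^n}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\W}{\mathscr W}

\title[A test function criterion]{A test function criterion for weighted
Littlewood-Paley equivalence and homogeneous Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all integrable kernels whose Littlewood-Paley function gives an
equivalent norm on $L^p_w$ for every $A_p$ weight. Besides non-degeneracy, the
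only condition is a decay estimate for the image of a single test function.
The same test characterizes the homogeneous Fourier multipliers of all these
spaces. Such multipliers are automatically H\"older continuous and admit a
$C^\infty$ functional calculus. This improves theorems of S.~Sato. Smaller
weight classes, quantitative bounds and Sobolev norms are also treated.
\end{abstract}
\maketitle

\section{Introduction}

Given $\psi\in L^1(\R)$, write $\psi_t(x)=t^{-n}\psi(x/t)$ and form the
Littlewood-Paley function
\[
g_\psi(f)(x)=\left(\int_0^\infty|f*\psi_t(x)|^2\,\frac{dt}{t}\right)^{1/2}.
\]
Our subject is the two-sided inequality
\begin{equation}\label{equiv}
\|g_\psi(f)\|_{p,w}\simeq\|f\|_{p,w},
\end{equation}
where $1<p<\infty$, $w$ lies in the Muckenhoupt class $A_p$, and
$\|\cdot\|_{p,w}$ is the norm of $L^p_w=L^p(w\,dx)$. Such inequalities are
understood for $f$ in the Schwartz class $\mathscr S$ and extend by density.
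With $\hat\psi(\xi)=\int\psi(x)e^{-2\pi ix\cdot\xi}\,dx$, put
\begin{equation}\label{mu}
\mu(\xi)=\int_0^\infty|\hat\psi(t\xi)|^2\,\frac{dt}{t}.
\end{equation}
We call $\psi$ \emph{non-degenerate} if $\mu(\xi)>0$ for every $\xi\ne0$.

H\"ormander \cite{H} obtained the lower bound in \eqref{equiv} for $w=1$ by
inverting the multiplier $\mu$; see also \cite{CZ}. Sato
\cite[Theorem 2.5]{Sa2} proved a weighted inversion theorem. To state it, let
$T_m(f)=(m\hat f)^\vee$, and let $M^p(w)$ be the algebra of those $m$ for which
$T_m$ is bounded on $L^p_w$.

\begin{known}\label{A}
Let $1<p<\infty$ and $w\in A_p$. Let $m$ be continuous and free of zeros on
$\R\setminus\{0\}$, with $m(2\xi)=m(\xi)$. If $m\in M^r(w^s)$ for all $(r,s)$
near $(p,1)$ with $s\ge1$, then $F(m)\in M^p(w)$ for every $F$ holomorphic in
$\mathbb C\setminus\{0\}$.
\end{known}

From this he derived the following \cite[Theorem 2.10, Corollary 2.11]{Sa2}.

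\begin{known}\label{B}
Let $\psi$ be non-degenerate with $\int\psi=0$. Then \eqref{equiv} holds for
all $p\in(1,\infty)$ and $w\in A_p$ in each of two cases:
\begin{enumerate}
\item $g_\psi$ is bounded on all these spaces and $\mu$ is continuous on
$S^{n-1}$;
\item $|x|^\epsilon\psi\in L^1$ for some $\epsilon>0$, $\psi\in L^u(|x|<1)$ for
some $u>1$, and $H_\psi(x)=\sup_{|y|\ge|x|}|\psi(y)|$ is integrable.
\end{enumerate}
\end{known}

The later non-isotropic version \cite{Sa4} keeps these hypotheses. Sufficient
conditions for the upper bound alone are given in \cite{Sa1,DS}. For singular
integrals the corresponding result is due to Duoandikoetxea and Rubio de
Francia \cite{DR} when $q=\infty$, and to Watson \cite{W} and Duoandikoetxea
\cite{D} in general.

\begin{known}\label{C}
Let $1<q\le\infty$ and let $\Omega\in L^q(S^{n-1})$ have mean zero. Then
convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-n}$ is bounded on $L^p_w$
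for $q'<p<\infty$ and $w\in A_{p/q'}$, where $1/q+1/q'=1$.
\end{known}

In this note the sufficient conditions are replaced by necessary and sufficient
ones. Fix, once and for all, a function $\phi\in\mathscr S$ with
$\int\phi\ne0$. We shall prove (Corollary \ref{main}) that \emph{for any
$\psi\in L^1(\R)$ and $1<p<\infty$, the equivalence \eqref{equiv} holds for all
$w\in A_p$ if and only if $\psi$ is non-degenerate and}
\begin{equation}\label{test}
g_\psi(\phi)(x)\le C_\epsilon(1+|x|)^{-n+\epsilon}\qquad
\text{\emph{for every} }\epsilon>0.
\end{equation}
Neither the $L^2$ boundedness of $g_\psi$ nor the continuity of $\mu$ is
assumed; both follow from \eqref{test}.

The same test, applied to $T_m(\phi)$, characterizes the multipliers
homogeneous of degree $0$ which belong to $M^p(w)$ for all $w\in A_p$. They are
automatically H\"older continuous, and all $C^\infty$ functions operate on them
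(Theorem \ref{scalar}). For homogeneous multipliers this removes the continuity
hypothesis from the all-weights form of Theorem \ref{A}
\cite[Corollary 2.6]{Sa2}. These results are proved for each of the weight
classes in Theorem \ref{C}, and so we also find the exact class of kernels for
which its conclusion holds (Remark \ref{omega}).

Splitting a kernel and interpolating Fourier decay against weighted bounds is
the method of \cite{DR,W}; compare \cite{Ca,Se}. The closest criteria known to
us are those of Beltran, Roos and Seeger \cite{BRS}. They relate sparse bounds,
in both directions, to single scale $L^p\to L^q$ estimates, under assumptions
of regularity and unweighted boundedness. Our main new point is Lemma
\ref{key}, by which homogeneity and the size of $T_m(\phi)$ already force
regularity.

In Section 3 we estimate the constants in terms of $[w]_{A_2}$ and show that
polynomial bounds pass from $m$ to $1/m$. Section 4 concerns the discrete
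parameter square function, and Section 5 gives an application to Sobolev norms.
Our criterion concerns whole classes of weights, so it does not supersede
Theorem \ref{A} for an individual weight. We also leave open whether continuity
can be dropped from \cite[Corollary 2.6]{Sa2} when only $m(2\xi)=m(\xi)$ is
assumed. The test by itself is insufficient under dyadic homogeneity
(Proposition \ref{counter}).

\section{Testing homogeneous Fourier multipliers and Littlewood-Paley
operators}

We write $\jp x=1+|x|$ and denote the Hardy-Littlewood maximal operator by $M$.
Standard properties of $A_p$ weights can be found in \cite{GR}.

Let $1<q\le\infty$. We denote by $\W_q$ the set of pairs $(p,w)$ with
$q'<p<\infty$ and $w\in A_{p/q'}$, and by $\W_q^*$ the set of pairs with
$(p',w^{1-p'})\in\W_q$. In either case $w\in A_p$. Both $\W_\infty$ and
$\W_\infty^*$ consist of all pairs with $1<p<\infty$, $w\in A_p$.

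Let $X_q$ be the class of scalar or Hilbert space valued functions $F$ such
that
\[
\jp x^a|F|\in L^q(\R)\qquad\text{for all }a<n/q'.
\]
Thus \eqref{test} says that $g_\psi(\phi)\in X_\infty$. The class $X_q$ is
preserved by dilations and by convolution with Schwartz functions. H\"older's
inequality gives $X_q\subset X_u\subset L^u$ for $1<u\le q$.

The following notion covers scalar multipliers and square functions together.

\begin{definition}
Let $\mathscr E$ be a separable Hilbert space. A locally integrable function
$m:\R\to\mathscr E$ is \emph{unitarily homogeneous} if for each $\lambda>0$
there is a unitary operator $V_\lambda$ on $\mathscr E$ such that
$m(\lambda\xi)=V_\lambda m(\xi)$ almost everywhere.
\end{definition}

In this case $|m|$ is homogeneous of degree $0$. Hence $T_m(f)$ is a bounded
continuous function for $f\in\mathscr S$, and
\begin{equation}\label{cov}
T_m(f_\lambda)=V_{1/\lambda}(T_mf)_\lambda,\qquad
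T_m(f*\eta)=T_m(f)*\eta\quad(\eta\in\mathscr S).
\end{equation}
We keep the notation $M^p(w)$ for such multipliers. Up to Theorem
\ref{general}, $m$ is unitarily homogeneous.

We fix some auxiliary functions.
\begin{itemize}
\item $\{\chi_j\}_{j\ge0}$ is a smooth partition of unity on $\R$, where
$\chi_0$ is supported in $|x|\le2$ and $\chi_j=\chi(2^{-j}\cdot)$ for $j\ge1$,
with $\chi$ supported in $1/2\le|x|\le2$.
\item $\Psi\in\mathscr S$ is such that $\beta=\hat\Psi$ is real, is supported
in $1/2\le|\xi|\le2$, and satisfies $\sum_{l\in\mathbb Z}\beta(2^l\xi)^2=1$ for
$\xi\ne0$.
\item $\Phi$ is such that $\hat\Phi\in C_c^\infty(\R\setminus\{0\})$ and
$\hat\Phi=1$ on $1/4\le|\xi|\le2$.
\end{itemize}
The first lemma shows in particular that the choice of $\phi$ is irrelevant.

\begin{lemma}\label{indep}
If $T_m(\phi)\in X_u$ for all $u\in(1,q)$, then $T_m(f)\in X_q$ for all
$f\in\mathscr S$.
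\end{lemma}

\begin{proof}
After a dyadic dilation of $\phi$ we may assume that $\hat\phi\ne0$ on
$|\xi|\le2$. Define $\eta^l$, $l\ge0$, by
$\widehat{\eta^l}=\hat f\chi_l/\hat\phi(2^{-l}\cdot)$. Each Schwartz seminorm
of $\eta^l$ is $O(2^{-lN})$ for every $N$, and
$T_m(f)=\sum_lT_m(\phi_{2^{-l}})*\eta^l$. Given $0\le a<n/q'$, choose $u<q$
with $a<n/u'$, and let $1+1/q=1/u+1/v$. By \eqref{cov} and Young's inequality,
\[
\|\jp x^aT_m(f)\|_q\le
\sum_{l\ge0}2^{ln}\|\jp x^aT_m(\phi)\|_u\|\jp x^a\eta^l\|_v<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{nec}
Let $1<p<q$. If $F\in L^p_w$ whenever $(p,w)\in\W_q^*$, then $F\in X_u$ for all
$u\in(1,q)$.
\end{lemma}

\begin{proof}
It suffices to take $p<u<q$. Put $\rho=u/p$ and
$\theta=(1-p/u)/(1-p/q)\in(0,1)$. Let $0\le h\in L^{\rho'}$, $h\ne0$, and set
$H=\jp x^nh^{\rho'}$. Since $\int_{|x|\le R}H\le CR^n$ for $R\ge1$, we have
$M(H)<\infty$ almost everywhere. By the theorem of Coifman and Rochberg
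\cite{CR}, $w_2=M(H)^\theta\in A_1$. Also $w_1=\jp x^{-b}\in A_1$ for $0<b<n$.
The weight $w=w_1^{1-p}w_2^{1-p/q}$ satisfies
\[
w^{1-p'}=w_1w_2^{1-p'/q'}\in A_{p'/q'},\qquad
w\ge\jp x^{b(p-1)+n/\rho'}h.
\]
Thus $|F|^p\jp x^{b(p-1)+n/\rho'}$ has an integrable product with every
$h\in L^{\rho'}$, and so it belongs to $L^\rho$. This means that
$\jp x^aF\in L^u$ for $a=b/p'+n/p-n/u$, and $a\to n/u'$ as $b\to n$.
\end{proof}

The next lemma produces Fourier decay from size alone. The idea is that
dilation turns one value of a Fourier transform into $R$ almost orthogonal
coefficients of a fixed function, all having the same norm.

\begin{lemma}\label{key}
Let $1<u\le2$, $a=(n-1/2)/u'$, $k=T_m(\Psi)$ and $G=T_m(\Phi)$. Let $\zeta$ be
smooth and supported in $1/2\le|x|\le2$. Then, for integers $R\ge2$ and
$|\xi|\ge1/2$,
\[
\left|\int k(x)\zeta(x/R)e^{-2\pi ix\cdot\xi}\,dx\right|
\le C_{\zeta,u}R^{-1/(2u')}\|\jp x^aG\|_u.
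\]
\end{lemma}

\begin{proof}
Call the left side $I$. For $1\le\lambda\le2$ we have
$\Phi*\Psi_\lambda=\Psi_\lambda$, so
$G*\Psi_\lambda=V_{1/\lambda}k_\lambda$ by \eqref{cov}. Since $V_{1/\lambda}$
is unitary, a change of variables gives
\begin{equation}\label{same}
I=\left|\int(G*\Psi_\lambda)(x)\,\zeta\Big(\frac{x}{\lambda R}\Big)
e^{-2\pi ix\cdot\xi/\lambda}\,dx\right|
=\left|\int G(y)A^\lambda(y)e^{-2\pi iy\cdot\xi/\lambda}\,dy\right|,
\end{equation}
where
\[
A^\lambda(y)=\int\Psi_\lambda(z)e^{-2\pi iz\cdot\xi/\lambda}
\zeta\Big(\frac{y+z}{\lambda R}\Big)\,dz.
\]
The rapid decay of $\Psi$ and the support of $\zeta$ imply, uniformly in
$\lambda$ and $\xi$,
\begin{equation}\label{amp}
|\partial^\alpha A^\lambda(y)|\le C_{\alpha,N}R^{-|\alpha|}\jp{y/R}^{-N},
\qquad \sup_{|y|\le R/4}|A^\lambda(y)|\le C_NR^{-N}.
\end{equation}

For $\nu=1,\dots,R$ define $\lambda_\nu\in[1,2]$ by
$1/\lambda_\nu=1-\nu/(2R)$, and put
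$e_\nu(y)=A^{\lambda_\nu}(y)e^{-2\pi iy\cdot\xi/\lambda_\nu}$. We have
$|\xi/\lambda_\nu-\xi/\lambda_{\nu'}|\ge|\nu-\nu'|/(4R)$. Integration by parts
and \eqref{amp} therefore give
\[
\left|\int e_\nu\overline{e_{\nu'}}\,dy\right|\le CR^n(1+|\nu-\nu'|)^{-2}.
\]
By Schur's test for this Gram matrix, the map $F\mapsto(\int Fe_\nu)_\nu$ has
norm at most $CR^{n/2}$ from $L^2$ to $\ell^2$. Summing over coordinates
extends this to $\mathscr E$-valued $F$. The same map has norm at most $C$ from
$L^1$ to $\ell^\infty$. By interpolation, its norm from $L^u$ to $\ell^{u'}$ is
at most $CR^{n/u'}$.

We apply this to the restriction of $G$ to $|y|>R/4$, and use the second
estimate in \eqref{amp} for the remaining part. By \eqref{same}, each of the
$R$ coefficients $\int Ge_\nu$ has norm $I$. Hence, for every $N$,
\[
R^{1/u'}I\le CR^{n/u'-a}\|\jp x^aG\|_u+C_NR^{-N}\|G\|_u.
\]
As $n/u'-a=1/(2u')$, the lemma follows.
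\end{proof}

We recall the weighted theory of singular integrals under an $L^q$ H\"ormander
condition. Put $[K]_q=\sup_{y\ne0}H_q(K,y)$, where
\[
H_q(K,y)=\sum_{i\ge1}(2^i|y|)^{n/q'}
\|K(\cdot-y)-K\|_{L^q(2^i|y|<|x|\le2^{i+1}|y|)}.
\]
For the following result see \cite{KW} and, in the vector valued form,
\cite[Part I]{RRT}.

\begin{known}\label{D}
Let $S$ be a convolution operator between $L^2$ spaces of Hilbert space valued
functions, with norm at most $A$. Suppose that its kernel $K$ is locally
integrable away from the origin and $[K]_q\le A$, where $1<q\le\infty$. Then
$S$ has norm at most $C_pA$ on $L^p$ for $1<p<\infty$, and at most $C_{p,w}A$
on $L^p_w$ for $(p,w)\in\W_q$.
\end{known}

\begin{proposition}\label{dec}
Suppose that $T_m(\phi)\in X_q$. Then $m=\sum_{j\ge0}m_j$ almost everywhere,
where, for some $\gamma\in(0,1)$ and all multi-indices $\alpha$,
\begin{equation}\label{mik}
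|\partial^\alpha m_j(\xi)|\le C_\alpha2^{j(|\alpha|-\gamma)}|\xi|^{-|\alpha|}.
\end{equation}
For each $(p,w)\in\W_q\cup\W_q^*$ there is $\delta>0$ such that $T_{m_j}$ and
its adjoint have norm $O(2^{-j\delta})$ on $L^p_w$.
\end{proposition}

\begin{proof}
By Lemma \ref{indep}, $k=T_m(\Psi)$ and $G=T_m(\Phi)$ belong to $X_q$. Let
$k^j=k\chi_j$, $u=\min(q,2)$ and $\gamma=1/(2u')$. Lemma \ref{key}, with
$R=2^j$ and $\zeta=x^\alpha\chi$, gives
\begin{equation}\label{decay}
|\partial^\alpha\widehat{k^j}(\xi)|\le C_\alpha2^{j(|\alpha|-\gamma)},
\qquad|\xi|\ge1/2;
\end{equation}
for $j=0$ this is trivial. Put $h^j=k^j*\Psi$. The series
$\sum_j\widehat{h^j}=\sum_j\beta\widehat{k^j}$ converges uniformly, and its sum
in the sense of distributions is $\beta^2m$. Define
\[
m_j(\xi)=\sum_{l\in\mathbb Z}V_{2^{-l}}\widehat{h^j}(2^l\xi).
\]
Then \eqref{mik} follows from \eqref{decay}, and almost everywhere
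\[
\sum_jm_j(\xi)=\sum_l\beta(2^l\xi)^2V_{2^{-l}}m(2^l\xi)=m(\xi).
\]

Away from the origin, the kernel of $T_{m_j}$ is
$K^j=\sum_lV_{2^{-l}}(h^j)_{2^l}$. In Section 6 we verify that
\begin{equation}\label{horm}
[K^j]_q\le C(j+1)2^{jn/q'}\|k^j\|_q.
\end{equation}
Since $k\in X_q$, the right side is $O(2^{j\epsilon})$ for every $\epsilon>0$.
The kernel $K^j(-x)^*$ of the adjoint satisfies the same bound.

Let $S_j$ be $T_{m_j}$ or its adjoint, and let $(p,w)\in\W_q$. The norm of
$S_j$ is $O(2^{-j\gamma})$ on $L^2$ by \eqref{mik}, and $O(2^{j\epsilon})$ on
every $L^r$, $1<r<\infty$, by Theorem \ref{D}. By interpolation it is
$O(2^{-j\gamma_p})$ on $L^p$ for some $\gamma_p>0$. Choose $s>1$ with
$w^s\in A_{p/q'}$. By Theorem \ref{D}, the norm on $L^p_{w^s}$ is
$O(2^{j\epsilon})$. Interpolation with change of measure gives
\[
\|S_jf\|_{p,w}\le C_\epsilon2^{-j\gamma_p/s'}2^{j\epsilon/s}\|f\|_{p,w},
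\]
and it remains to take $\epsilon$ small. Pairs in $\W_q^*$ follow by duality.
\end{proof}

\begin{theorem}\label{general}
Let $m$ be unitarily homogeneous and $1<q\le\infty$. The following are
equivalent.
\begin{enumerate}
\item $m\in M^p(w)$ for all $(p,w)\in\W_q\cup\W_q^*$.
\item For some $p\in(1,q)$, we have $T_m(\phi)\in L^p_w$ whenever
$(p,w)\in\W_q^*$.
\item $T_m(\phi)\in X_q$.
\end{enumerate}
If they hold, then $m$ agrees almost everywhere with a bounded function which
is locally H\"older continuous on $\R\setminus\{0\}$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Lemmas \ref{nec} and \ref{indep} show that (2) implies
(3), and Proposition \ref{dec} shows that (3) implies (1). By \eqref{mik},
$\sum_jm_j$ converges uniformly. For nearby points $\xi,\xi'$ of a fixed
annulus,
\[
\sum_j|m_j(\xi)-m_j(\xi')|\le C\sum_j2^{-j\gamma}\min(1,2^j|\xi-\xi'|)
\le C|\xi-\xi'|^\gamma.\qedhere
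\]
\end{proof}

In \cite{H,Sa2} a multiplier is approximated by smooth ones in spectral radius.
Proposition \ref{dec} gives approximation in norm at a geometric rate, and this
yields a larger functional calculus.

\begin{lemma}\label{calc}
Let $w\in A_p$ and let $b$ be a bounded scalar function. Suppose that there are
$\delta>0$ and functions $b_J$, $J\ge0$, such that, for all $\alpha$,
\[
|\partial^\alpha b_J(\xi)|\le C_\alpha2^{J|\alpha|}|\xi|^{-|\alpha|},\qquad
\|b-b_J\|_{M^p(w)}+\|\bar b-\bar b_J\|_{M^p(w)}\le C2^{-J\delta}.
\]
Then $F(b)\in M^p(w)$ for every $F$ which is $C^\infty$, as a function of two
real variables, near the essential range of $b$.
\end{lemma}

\begin{proof}
We may assume that $F\in C_c^\infty(\mathbb C)$. For $z\in\mathbb C$ put
$E_z(b)=\exp(2\pi i\operatorname{Re}(\bar zb))$, and let $J\ge0$ be the least
integer with $2^{J\delta}\ge1+|z|$. The exponential series gives
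$\|E_z(b-b_J)\|_{M^p(w)}\le C$. The weighted Mikhlin theorem \cite{KW} bounds
the $M^p(w)$ norm of a function $v$ by
$C\sup_{|\alpha|\le n+1}\||\xi|^{|\alpha|}\partial^\alpha v\|_\infty$. Hence
\[
\|E_z(b)\|_{M^p(w)}\le C\|E_z(b_J)\|_{M^p(w)}
\le C\big(2^J(1+|z|)\big)^{n+1}\le C(1+|z|)^{(n+1)(1+1/\delta)}.
\]
Since $F(b)=\int_{\mathbb C}\hat F(z)E_z(b)\,dz$ and $\hat F$ decreases
rapidly, Minkowski's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{scalar}
Let $m$ be a locally integrable scalar function, homogeneous of degree $0$. Let
$1<q\le\infty$ and $q'<p<\infty$. Then $m\in M^p(w)$ for all $w\in A_{p/q'}$ if
and only if $T_m(\phi)\in X_q$.

In that case $m$, after modification on a null set, is H\"older continuous on
$S^{n-1}$, and $F(m)$ has the same properties for every $F$ of class $C^\infty$
near $m(S^{n-1})$. In particular, $1/m$ has them if
$\operatorname{ess\,inf}|m|>0$.
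\end{theorem}

\begin{proof}
For scalar $m$, duality shows that $m\in M^p(w)$ if and only if
$m\in M^{p'}(w(-\cdot)^{1-p'})$. So the boundedness in the statement implies
(2) of Theorem \ref{general}, with exponent $p'$. That theorem gives the
equivalence and the continuity. For the rest, apply Lemma \ref{calc} with
$b=m$ and $b_J=\sum_{j\le J}m_j$, noting that $T_{\bar m_j}=T_{m_j}^*$.
\end{proof}

\begin{remark}\label{omega}
Let $n\ge2$. Away from the origin, the kernel of $T_m$ is
$K=\Omega(x/|x|)|x|^{-n}$ for a distribution $\Omega$ on $S^{n-1}$. Take
$\phi\in C_c^\infty$. By homogeneity, $T_m(\phi)\in X_q$ means that
\[
\|K*\phi_t\|_{L^q(1\le|x|\le2)}=O(t^{-\epsilon})\quad(t\to0)
\qquad\text{for every }\epsilon>0.
\]
This is the usual description, by mollifiers, of the condition that $\Omega$
belong to every Besov space $B^{-\epsilon}_{q,\infty}(S^{n-1})$. It is the
exact substitute for $\Omega\in L^q$ in Theorem \ref{C}. With $q=\infty$ it
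holds, for instance, for every measure $\Omega$ of mean zero whose variation on
caps of radius $t$ is $O(t^{n-1-\epsilon})$ for all $\epsilon>0$. Such a
measure may be singular.
\end{remark}

We turn to Littlewood-Paley functions.

\begin{theorem}\label{LP}
Let $\psi\in L^1(\R)$ and $1<q\le\infty$. The following are equivalent.
\begin{enumerate}
\item $g_\psi$ is bounded on $L^p_w$ for all $(p,w)\in\W_q\cup\W_q^*$.
\item For some $p\in(1,q)$, we have $g_\psi(\phi)\in L^p_w$ whenever
$(p,w)\in\W_q^*$.
\item $g_\psi(\phi)\in X_q$.
\end{enumerate}
Suppose that they hold. Then the function $\mu$ in \eqref{mu} is H\"older
continuous on $S^{n-1}$. For each $(p,w)\in\W_q\cup\W_q^*$, the equivalence
\eqref{equiv} holds if and only if $\psi$ is non-degenerate.
\end{theorem}

\begin{proof}
Let $\mathscr E=L^2((0,\infty),dt/t)$. For $0<\epsilon<1$, let
$m^{(\epsilon)}(\xi)\in\mathscr E$ be the function $t\mapsto\hat\psi(t\xi)$
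restricted to $\epsilon<t<1/\epsilon$. Then $m^{(\epsilon)}$ is bounded and
continuous, and $|T_{m^{(\epsilon)}}(f)|$ increases to $g_\psi(f)$ as
$\epsilon\to0$.

By Lemma \ref{nec}, each of (1), (2), (3) implies $g_\psi(\phi)\in L^u$ for
some $u\in(1,2]$. The Hausdorff-Young inequality for $\mathscr E$-valued
functions and monotone convergence give $\mu^{1/2}\hat\phi\in L^{u'}$. As
$\hat\phi(0)\ne0$ and $\mu$ is homogeneous, $\mu^{1/2}$ is locally integrable.
Therefore $m(\xi)=(\hat\psi(t\xi))_{t>0}$ is unitarily homogeneous, with
$V_\lambda v(t)=v(\lambda t)$. Moreover $|m|^2=\mu$ and $|T_m(f)|=g_\psi(f)$.
Theorem \ref{general} now gives the equivalence of (1), (2), (3).

The truncations of the continuous representative of $m$ agree with
$m^{(\epsilon)}$ at every $\xi\ne0$, by continuity. So this representative is
$m$ itself, and $\mu$ is H\"older continuous on $S^{n-1}$.

Fix $(p,w)\in\W_q\cup\W_q^*$ and put $s_J=\sum_{j\le J}m_j$. Since
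$T_\mu=T_m^*T_m$ and $T_{|s_J|^2}=T_{s_J}^*T_{s_J}$, Proposition \ref{dec}
shows that Lemma \ref{calc} applies to $b=\mu$, $b_J=|s_J|^2$. If $\psi$ is
non-degenerate, then $\mu$ is bounded below, and so $1/\mu\in M^p(w)$.
Consequently
\[
\|f\|_{p,w}=\|T_{1/\mu}T_m^*T_mf\|_{p,w}\le C\|g_\psi(f)\|_{p,w}.
\]

Suppose instead that $m(\xi_0)=0$ for some $\xi_0\ne0$. Take $\eta\ne0$ with
$\hat\eta\in C_c^\infty$, and let $f^R(x)=e^{2\pi ix\cdot\xi_0}\eta(x/R)$.
Since $s_J$ is smooth near $\xi_0$, for large $R$ we have
\[
|T_{s_J}(f^R)-s_J(\xi_0)f^R|\le C_JR^{-1}\jp{x/R}^{-n}\le C_JR^{-1}M(f^R).
\]
Thus
\[
\limsup_{R\to\infty}\frac{\|g_\psi(f^R)\|_{p,w}}{\|f^R\|_{p,w}}
\le|s_J(\xi_0)|+C2^{-J\delta}.
\]
The right side tends to $0$ as $J\to\infty$, so \eqref{equiv} fails.
\end{proof}

The case $q=\infty$ is the result announced in Section 1.

\begin{corollary}\label{main}
Let $\psi\in L^1(\R)$ and $1<p<\infty$. Then \eqref{equiv} holds for every
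$w\in A_p$ if and only if $\psi$ is non-degenerate and satisfies \eqref{test}.
\end{corollary}

The test is easy to verify under size conditions.

\begin{corollary}\label{size}
Let $\psi\in L^1(\R)$ satisfy $\int|\hat\psi(\xi)|^2|\xi|^{-n}\,d\xi<\infty$.
Suppose that
\[
\Omega_\psi(\theta)=\left(\int_0^\infty|\psi(\rho\theta)|^2\rho^{2n-1}\,d\rho
\right)^{1/2}
\]
belongs to $L^u(S^{n-1})$ for all $u<q$. Then the conditions of Theorem
\ref{LP} hold.
\end{corollary}

\begin{proof}
The first hypothesis says that $\mu\in L^1(S^{n-1})$. So the multiplier $m$
above is locally integrable and $g_\psi(\phi)$ is bounded. By Lemma \ref{indep}
we may take $\phi$ supported in the unit ball. For $|x|>2$, Minkowski's
inequality gives
\[
g_\psi(\phi)(x)\le\int_{|y|>1}\Omega_\psi(y/|y|)|y|^{-n}|\phi(x-y)|\,dy.
\]
Hence $g_\psi(\phi)\in X_u$ for $1<u<q$, and Lemma \ref{indep} applies.
\end{proof}

This contains case (2) of Theorem \ref{B}. There $H_\psi\in L^1$ makes
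$\Omega_\psi$ bounded, $\hat\psi(\xi)=O(|\xi|^{\min(\epsilon,1)})$, and
$\hat\psi\in L^r$ for some finite $r\ge2$.

\begin{remark}
The version of Theorem \ref{B}(1) for an individual weight
\cite[Theorem 2.9]{Sa2} assumes continuity of $\mu$ and boundedness on the dual
spaces. Both assumptions can be dropped. Let $\psi$ be non-degenerate, and let
$g_\psi$ be bounded on $L^r_{w^s}$ for the pairs $(r,s)$ of Theorem \ref{A}.
Multiplying $\overline{\hat\psi}$ by a non-negative cutoff to a wide annulus
and mollifying, we obtain $\hat\eta\in C_c^\infty(\R\setminus\{0\})$ such that
the continuous function
$b(\xi)=\int_0^\infty\hat\psi(t\xi)\hat\eta(t\xi)\,dt/t$ has positive real
part. Since $|\int T_b(f)h|\le\int g_\psi(f)g_{\eta(-\cdot)}(h)$, we get
$\|T_bf\|_{r,v}\le C\|g_\psi(f)\|_{r,v}$ for $v\in A_r$. Theorem \ref{A} gives
$1/b\in M^p(w)$, and \eqref{equiv} follows.
\end{remark}

\section{Dependence of the bounds on the weight}

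Let $[w]_{A_2}$ be the usual characteristic of $w$. For unitarily homogeneous
$m$, $Q\ge1$ and $0<\epsilon<1$, put
\[
N_m(Q)=\sup_{[w]_{A_2}\le Q}\|m\|_{M^2(w)},\qquad
\omega_m(\epsilon)=\sup_x\jp x^{n-\epsilon}|T_m(\Psi)(x)|.
\]
If $\hat f\in C_c^\infty(\R\setminus\{0\})$, then $f$ is a finite sum of terms
$\Psi_{2^l}*\Psi_{2^l}*f$. So \eqref{cov} gives
\begin{equation}\label{other}
|T_m(f)(x)|\le C_f\,\omega_m(\epsilon)\jp x^{\epsilon-n}.
\end{equation}

\begin{theorem}\label{quant}
There are $c,C>0$, independent of $m$, such that for $0<\epsilon\le1/8$ and
$Q\ge1$,
\[
\omega_m(\epsilon)\le CN_m(C\epsilon^{-2}),\qquad
N_m(Q)\le CQ^4\omega_m(c/Q).
\]
If $m$ is scalar and homogeneous of degree $0$, and $m,1/m\in L^\infty$, then
\[
\omega_{1/m}(5\epsilon)\le C_m\epsilon^{-2}\omega_m(\epsilon)^3.
\]
\end{theorem}

\begin{proof}
The $A_1$ constant of $\jp x^{\epsilon-n}$ is $O(1/\epsilon)$. Hence
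$w=\jp x^{n-\epsilon}\jp{x-x_0}^{\epsilon-n}$ has
$[w]_{A_2}\le C\epsilon^{-2}$. Since $T_m(\Psi)=T_m(\Psi)*\Phi$,
\[
|T_m(\Psi)(x_0)|\le N_m(C\epsilon^{-2})\|\Psi\|_{2,w}
\|\Phi(x_0-\cdot)\|_{2,1/w}.
\]
Each of the last two norms is at most $C\jp{x_0}^{(\epsilon-n)/2}$. This proves
the first inequality.

For the second we interpolate as in \cite{HRT}. Let $[w]_{A_2}\le Q$. By the
sharp reverse H\"older inequality \cite{HP}, $[w^{1+\tau}]_{A_2}\le CQ$ for
$\tau=c_1/Q\le1$. Put $\epsilon=\tau/8$ and $\omega=\omega_m(\epsilon)$, and
let $h^j$ be as in the proof of Proposition \ref{dec}. Then
$|h^j*f|\le C\omega2^{j\epsilon}M(f)$, and $M$ has norm at most $CQ$ on
$L^2_{w^{1+\tau}}$ by \cite{Bu}. Also,
$\|\widehat{h^j}\|_\infty\le C\omega2^{-j/4}$ by \eqref{other} and Lemma
\ref{key} with $u=2$. Interpolation with change of measure gives
\[
\|\beta^2m\|_{M^2(w)}\le\sum_j\|\widehat{h^j}\|_{M^2(w)}
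\le CQ\omega\sum_j2^{-j\tau/16}\le CQ^2\omega.
\]
By dilation the same bound holds for $\beta(2^l\cdot)^2m$. For
$\mathscr E$-valued test functions $g$ it follows that
\[
\left|\int(T_mf,g)_{\mathscr E}\,dx\right|\le
CQ^2\omega\sum_l\|f*\Phi_{2^l}\|_{2,w}\|g*\Phi_{2^l}\|_{2,1/w}.
\]
The Calder\'on-Zygmund operators $f\mapsto\sum_l\pm f*\Phi_{2^l}$ have norm at
most $CQ$ on $L^2_w$ and on $L^2_{1/w}$ by \cite{Hy}. Averaging over the signs
gives $\sum_l\|f*\Phi_{2^l}\|_{2,w}^2\le CQ^2\|f\|_{2,w}^2$, and likewise for
$g$. The Schwarz inequality now proves the second inequality.

For the last assertion, write $\omega=\omega_m(\epsilon)$, which is bounded
below by $\|T_m(\Psi)\|_\infty>0$. Let $b=\zeta m$, where
$\zeta\in C_c^\infty(\R\setminus\{0\})$ equals $1$ on the support of
$\hat\Phi$. With $s=n/2-2\epsilon$, \eqref{other} gives the Sobolev estimate
$\|b\|_{H^s}\le C\epsilon^{-1/2}\omega$. The function $v=\hat\Phi/m$ equals
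$\hat\Phi F(b)$ for some $F\in C_c^\infty(\mathbb C\setminus\{0\})$. We use
Moser's inequality $\|F(b)\|_{H^s}\le C(F,\|b\|_\infty)\|b\|_{H^s}$, which
holds locally uniformly in $s>0$ (see \cite[Chap.~5]{RS}). It yields
$\|v\|_{H^s}\le C\epsilon^{-1/2}\omega$.

Let $|x|=R\ge4$, and let $\check v_1$ be the restriction of $\check v$ to
$|y|\le R/4$. Then
\[
\|v-v_1\|_2\le C\epsilon^{-1/2}\omega R^{-s},\qquad
\|\check v_1\|_1\le C\epsilon^{-1}\omega R^{2\epsilon}.
\]
Since $vb=\hat\Phi$, we have
\[
\hat\Phi^2/m=v^2b=(v-v_1)^2b+2v_1\hat\Phi-v_1^2b.
\]
So the inverse Fourier transform of $\hat\Phi^2/m$ at $x$ has modulus at most
\[
\|b\|_\infty\|v-v_1\|_2^2+2\|\check v_1\|_1\sup_{|y|\ge R/2}|\Phi(y)|
+\|\check v_1\|_1^2\sup_{|y|\ge R/2}|\check b(y)|.
\]
By \eqref{other}, this is at most $C\epsilon^{-2}\omega^3R^{5\epsilon-n}$. For
$|x|<4$ the transform is bounded. Convolving it with $\Psi$ gives
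$T_{1/m}(\Psi)$, and the assertion follows.
\end{proof}

Taking $\epsilon$ comparable to $1/\log(2+|x|)$, we obtain the following.

\begin{corollary}
$N_m(Q)$ has polynomial growth if and only if, for some $B$,
\[
|T_m(\Psi)(x)|\le C\jp x^{-n}(\log(2+|x|))^B.
\]
For scalar homogeneous $m$ bounded away from zero, this property passes from
$m$ to $1/m$.
\end{corollary}

\section{The discrete parameter case}

Let $\Delta_\psi(f)=(\sum_{k\in\mathbb Z}|f*\psi_{2^k}|^2)^{1/2}$. In
\cite[Corollary 3.7]{Sa2} the norm equivalence for $\Delta_\psi$ is proved
under the hypotheses of the next theorem, together with non-degeneracy and
$H_\psi\in L^1$. We replace the last condition by the exact one.

\begin{theorem}\label{disc}
Let $\psi\in L^1(\R)$ and $\int\psi=0$. Suppose that $|x|^\sigma\psi\in L^1$
and $|\hat\psi(\xi)|\le C|\xi|^{-\sigma}$ for some $\sigma\in(0,1]$. Then
Theorem \ref{LP} holds with $\Delta_\psi$ in place of $g_\psi$, where $\mu$ and
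non-degeneracy now refer to $\mu(\xi)=\sum_k|\hat\psi(2^k\xi)|^2$.
\end{theorem}

\begin{proof}
Since $|\hat\psi(\xi)|\le C\min(|\xi|^\sigma,|\xi|^{-\sigma})$, the function
$m(\xi)=(\hat\psi(2^k\xi))_k$ is bounded with values in $\ell^2$. It satisfies
$m(2\xi)=Vm(\xi)$, where $V$ is a shift. On a fixed annulus,
\[
|\hat\psi(2^k\xi)-\hat\psi(2^k\xi')|\le
C\min\big((2^k|\xi-\xi'|)^\sigma,2^{-k\sigma}\big),
\]
so $\beta m$ is H\"older continuous of order $\gamma=\sigma/2$.

In Section 2, non-dyadic dilations were needed only in Lemma \ref{key}, which
served to prove \eqref{decay}. Here \eqref{decay} follows from the H\"older
continuity, because
$\partial^\alpha\widehat{k^j}=(\beta m)*\partial^\alpha\hat\chi_j$ and
$\int\partial^\alpha\hat\chi_j=0$ for $j\ge1$. The remaining arguments apply
unchanged.
\end{proof}

In contrast with Theorem \ref{LP}, some hypothesis beyond integrability is
needed.

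\begin{proposition}\label{counter}
There is $\psi\in L^1(\R)$, with $\hat\psi$ supported in $1/4\le|\xi|\le4$,
such that $\Delta_\psi(\phi)\in X_\infty$ but $\Delta_\psi$ is unbounded on
$L^2_w$ for the $A_1$ weight $w=\operatorname{dist}(x,\mathbb Z^n)^{-n/2}$.
\end{proposition}

\begin{proof}
Let $Y$ be the Fr\'echet space of all $\psi\in L^1\cap X_\infty$ with this
Fourier support. Let $\psi\in Y$. If $\hat\phi$ is supported in $|\xi|<1/4$,
only the terms $k\ge0$ contribute to $\Delta_\psi(\phi)$, and for these
$|\psi_{2^k}|\le C_a2^{-k(n-a)}\jp x^{-a}$, $0<a<n$. So
$\Delta_\psi(\phi)\in X_\infty$. The proof of Lemma \ref{indep} extends this to
every $\phi$.

Suppose that $\Delta_\psi$ is bounded on $L^2_w$ for all $\psi\in Y$. By the
uniform boundedness principle there is $a\in(0,n)$ such that
\begin{equation}\label{ub}
\sup_k\|\widehat{\psi_{2^k}}\|_{M^2(w)}\le
C\big(\|\psi\|_1+\|\jp x^a\psi\|_\infty\big),\qquad\psi\in Y.
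\end{equation}
For a large power $L$ of $2$, put
\[
P(x)=\sum_{\nu\in\mathbb Z^n}(-1)^{\nu_1}\beta(\nu/L)e^{2\pi i\nu\cdot x},
\qquad
P'(x)=\sum_{\nu\in\mathbb Z^n}\beta(\nu/L)^2e^{2\pi i\nu\cdot x}.
\]
By Poisson summation, $P$ is the periodization of $\Psi_{1/L}(x+e/2)$, where
$e=(1,0,\dots,0)$. Hence, with $I=[-1/2,1/2]^n$, we have $\int_I|P|\le C$ and
$\int_I|P|^2w\le CL^n$. On the other hand $|P'|\ge cL^n$ on $|x|\le c/L$, so
$\int_I|P'|^2w\ge cL^{3n/2}$.

Take $\eta$ with $\hat\eta\in C_c^\infty$ and $\hat\eta(0)=1$, and define
$\psi$ by $\psi_{1/L}=P\eta_R$. For $R$ large, depending on $L$, we have
$\psi\in Y$, $\|\psi\|_1\le C$,
$\|\jp x^a\psi\|_\infty\le C_LR^{a-n}\le1$ and $\psi_{1/L}*P=P'$. Apply
\eqref{ub} to the restriction of $P$ to $[-N,N]^n$, divide the squared norms by
$N^n$, and let $N\to\infty$. We obtain $\int_I|P'|^2w\le C\int_I|P|^2w$ with
$C$ independent of $L$, a contradiction.
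\end{proof}

\section{An application to Sobolev norms}

Let $n\ge2$, and let $D$ be a convex body symmetric about the origin. Let
$\sigma$ be the normalized surface measure of $\partial D$, with dilates
$\sigma_t$. For $0<\alpha<2$ put
\[
U_\alpha(f)(x)=\left(\int_0^\infty|f(x)-\sigma_t*f(x)|^2\,
\frac{dt}{t^{1+2\alpha}}\right)^{1/2}.
\]
Averages over solid balls were used in \cite{AMV}, bounded averaging kernels in
\cite[Section 5]{Sa2}, and Euclidean spheres in \cite{HL,Sa3}. Let
$I_\alpha(f)=L_\alpha*f$ be the Riesz potential, where
$L_\alpha=c_\alpha|x|^{\alpha-n}$. The criterion gives the exact range of
$\alpha$, with no smoothness or curvature assumption on $\partial D$.

\begin{theorem}
Let $1<p<\infty$ and $0<\alpha<2$. Then
$\|U_\alpha(I_\alpha f)\|_{p,w}\simeq\|f\|_{p,w}$, $f\in\mathscr S$, holds for
every $w\in A_p$ if and only if $\alpha\ge1/2$.
\end{theorem}

\begin{proof}
As in \cite{Sa2}, $U_\alpha(I_\alpha f)=g_\psi(f)$ with
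$\psi=L_\alpha-\sigma*L_\alpha$. This function is locally integrable. By
Taylor's formula and the symmetry of $\sigma$, outside any fixed neighborhood
of $\partial D$ we have
\begin{equation}\label{far}
|\psi(x)|\le C|x|^{\alpha-n}\jp x^{-2}.
\end{equation}
So $\psi\in L^1$. Since
$\hat\psi(\xi)=(2\pi|\xi|)^{-\alpha}\int(1-\cos2\pi x\cdot\xi)\,d\sigma(x)$,
the kernel $\psi$ is non-degenerate and $\mu$ is bounded. In particular
$g_\psi(\phi)$ is bounded, and it remains to examine \eqref{test} for large
$x$.

Take $\phi\ge0$ supported in $D$, and write $x=R\theta$ with
$\theta\in\partial D$. The substitution $t=R/\rho$ gives
\begin{equation}\label{ray}
R^{2n}g_\psi(\phi)(x)^2=
\int_0^\infty|\phi_{\rho/R}*\psi(\rho\theta)|^2\rho^{2n-1}\,d\rho.
\end{equation}
By \eqref{far}, the range $\rho\notin[1/2,2]$ contributes $O(1)$. For
$\rho\in[1/2,2]$ we have $\phi_{\rho/R}*L_\alpha(\rho\theta)=O(1)$ and
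\[
\phi_{\rho/R}*\sigma*L_\alpha(\rho\theta)\simeq
\int(|\rho\theta-y|+1/R)^{\alpha-n}\,d\sigma(y).
\]
Now $\operatorname{dist}(\rho\theta,\partial D)\simeq|1-\rho|$, and
$\sigma(B(y,r))\simeq r^{n-1}$ for $y\in\partial D$, $0<r\le1$. So the last
integral is comparable to $(|1-\rho|+1/R)^{\alpha-1}$ if $\alpha<1$, and it is
at most $C(|1-\rho|+1/R)^{-1/2}$ for all $\alpha\ge1/2$. Thus \eqref{ray} is
$O(\log R)$ if $\alpha\ge1/2$, and is comparable to $R^{1-2\alpha}$ if
$\alpha<1/2$. The theorem follows from Corollary \ref{main}.
\end{proof}

For $\alpha=1/2$ the quantity \eqref{ray} is comparable to $\log R$. So
\eqref{test} with $\epsilon=0$ is not a necessary condition.

\section{Proof of \eqref{horm}}

Write $R=2^j$ and $h=h^j=k^j*\Psi$. Since $k^j$ is supported in $|x|\le2R$,
Young's inequality gives
\[
\big\|\jp{x/R}^{n+1}(|h|+|\nabla h|)\big\|_q\le C\|k^j\|_q.
\]
If $|x|>2|y|$ and $0\le s\le1$, then $\jp{x/R}\le2\jp{(x-sy)/R}$. We use the
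triangle inequality when $|y|\ge1$, and integrate $\nabla h$ along a segment
when $|y|<1$. This gives
\[
\big\|\jp{x/R}^{n+1}(h(x-y)-h(x))\big\|_{L^q(|x|>2|y|)}
\le C\min(1,|y|)\|k^j\|_q.
\]
As $0<n/q'\le n$, it follows that
\begin{align*}
H_q(h,y)&\le C\min(1,|y|)\|k^j\|_q
\sum_{i\ge1}(2^i|y|)^{n/q'}(1+2^i|y|/R)^{-n-1}\\
&\le C\min(1,|y|,R/|y|)\,R^{n/q'}\|k^j\|_q.
\end{align*}
Finally, $H_q(Vh_t,y)=H_q(h,y/t)$ for every unitary $V$ and $t>0$. Therefore
\[
H_q(K^j,y)\le\sum_{l\in\mathbb Z}H_q(h,2^{-l}y)\le C(j+1)R^{n/q'}\|k^j\|_q,
\]
which is \eqref{horm}.

\end{document}
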